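\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\JJ{\mathcal{J}}
\def\tor{\mathfrak{t}}
\def\ip#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{An IDEAL characterization of higher-dimensional Kerr-NUT-(A)dS spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an IDEAL (Intrinsic, Deductive, Explicit and ALgorithmic)
characterization of the Euclidean Kerr-NUT-(A)dS metrics, off-shell and
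on-shell, in every dimension $D\ge5$. It rests on a rigidity theorem, valid in
any signature. If the algebraic integrability condition of the closed conformal
Killing-Yano equation is solved by a single line of $2$-forms with distinct
eigenvalues, then this line contains a solution of the differential equation
itself. The theorem holds for all metrics when $D\ge7$ and for Einstein metrics
when $D\ge5$, and both bounds are sharp. In these ranges the family is singled
out by explicit inequalities and one scalar equation, polynomial in the
undifferentiated Riemann tensor. For non-Einstein metrics with $D=5,6$ we add
one equation containing the first derivative of the curvature. We also show
that no number of derivatives suffices to construct the principal tensor
$h_{ab}$ covariantly, whereas $h_{ab}h_{cd}$ is given, up to scale, by the
curvature alone.
\end{abstract}

\section{Introduction}

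The Kerr-NUT-(A)dS metrics of Chen, L\"u and Pope~\cite{CLP} describe rotating
black holes with NUT charges in any dimension $D$. Their \emph{off-shell} form
contains $n=\lfloor D/2\rfloor$ free functions of one variable, which the
Einstein equations reduce to finitely many constants. Each of these metrics
carries a \emph{principal tensor}, a non-degenerate closed conformal
Killing-Yano (CCKY) $2$-form $h$, and no other metric
does~\cite{KFK,HOY}. We refer to~\cite{FKK} for a review.

\paragraph{IDEAL characterization: background and motivation.}
To recognize the family through $h$ one has to solve a differential equation.
An IDEAL characterization would replace this by a direct test: a list of
equations and inequalities on tensors built from the metric, the curvature and
its derivatives. Such tests are known in four dimensions~\cite{FS,Paetz}.

The higher-dimensional problem was taken up by Matejov and
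Khavkine~\cite{MK}. They solved the algebraic integrability condition
$\JJ h=0$ of the CCKY equation for the curvature. They then showed that the
second Bianchi identity forces the solution into Kerr-NUT-(A)dS form, provided
the connection is already that of a Kerr-NUT-(A)dS background. They also proved
that no $2$-form can be built from the undifferentiated curvature. They left
three problems open: to remove the background, to eliminate $h$ (for which they
suggested the minors of $\JJ$), and to decide whether derivatives of the
curvature produce $h$. We settle all three.

\paragraph{Approach and earlier work.}
We regard the second Bianchi identity of an arbitrary metric as a linear system
for $\nabla h$. Following~\cite{MK}, we split the system by weights of the torus
that stabilizes $h$. Its coefficients turn out to be slopes of lines through
$D$ points of a plane, so it can be solved by hand in all dimensions.

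The integrability condition says that the curvature is a \emph{sectional
operator} in the sense of Mishchenko and Fomenko. This point of view was used
for geodesically equivalent metrics by Bolsinov, Kiosak and
Matveev~\cite{BKM}, see also~\cite{Bol}. Konyaev~\cite{Kon} proved that such an
operator determines its parameters up to scale. The constraints that $h$ puts
on the curvature were studied in~\cite{MTC}, and used to bound the number of
solutions in~\cite{HY}. We go in the converse direction, from curvature to
existence. The model for this is the theorem of Walker and Penrose~\cite{WP}
that four-dimensional type~D vacua have a Killing spinor. Related uniqueness
results for algebraically special Lorentzian Einstein metrics are known for
$D=5$~\cite{dFGR,Wyl} and, under further assumptions, for $D=6$~\cite{KO}.

\paragraph{Summary of results.}
Suppose that $\ker\JJ$ is a line, spanned by a $2$-form with distinct
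eigenvalues. Theorem~\ref{th:rigidity} states that this $2$-form can be
rescaled to a CCKY tensor if $D\ge7$, or if $D\ge5$ and the metric is Einstein.
Nothing is assumed about the connection or the signature.
Theorem~\ref{th:ideal} is the resulting IDEAL characterization for all $D\ge5$.
In the above ranges its only equation is
\[
 \det(\JJ^*\JJ)=0 .
\]
Proposition~\ref{pr:nogo} extends the no-go result for $h$ to all orders.
Theorem~\ref{th:examples} gives non-Einstein metrics in dimensions $5$ and $6$
for which rigidity fails.

\paragraph{Summary of contents.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:IC} treats the
integrability condition and Section~\ref{sec:bianchi} the Bianchi identity.
The three theorems are proved in
Sections~\ref{sec:rigidity}--\ref{sec:examples}. Section~\ref{sec:discuss} lists
what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,g)$ is a smooth pseudo-Riemannian manifold of dimension
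$D=2n+\eps\ge5$, with $\eps\in\{0,1\}$. We identify $2$-forms with skew
endomorphisms by $(X\wedge Y)Z=\ip YZX-\ip XZY$. The curvature
$R(X\wedge Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is a symmetric operator on
$\Lambda^2$. A $2$-form $h$ is CCKY if, for some vector field $\xi$,
\begin{equation}\label{eq:ccky}
 \nabla_Xh=X\wedge\xi .
\end{equation}

The Euclidean off-shell Kerr-NUT-(A)dS metric is
\begin{equation}\label{eq:metric}
 g=\sum_{\mu=1}^n\Big[\frac{U_\mu}{X_\mu}\dd x_\mu^2+\frac{X_\mu}{U_\mu}
 \Big(\sum_{k=0}^{n-1}A^{(k)}_\mu\dd\psi_k\Big)^2\Big]
 +\frac{\eps c}{A^{(n)}}\Big(\sum_{k=0}^nA^{(k)}\dd\psi_k\Big)^2 .
\end{equation}
Here $X_\mu=X_\mu(x_\mu)$ and $U_\mu=\prod_{\nu\ne\mu}(x_\nu^2-x_\mu^2)$.
The function $A^{(k)}$ is the $k$-th elementary symmetric polynomial in the
$x_\nu^2$, and $A^{(k)}_\mu$ is the same with $x_\mu$ omitted. We take $c>0$ and
work where $X_\mu/U_\mu>0$ and the $x_\mu^2$ are distinct and non-zero. The
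metric is \emph{on-shell} if it is Einstein. Write~\eqref{eq:metric}, term by
term, as $\sum_\mu[(e^\mu)^2+(\hat e^\mu)^2]+\eps(\hat e^0)^2$. Then
$h=\sum_\mu x_\mu e^\mu\wedge\hat e^\mu$ solves~\eqref{eq:ccky}, and its $\xi$
has a non-zero component in every eigenspace of $h^2$~\cite{FKK}. The converse
is the non-degenerate case of~\cite[Thm.~2, Lem.~5]{HOY}, see also~\cite{KFK}.

\begin{proposition}\label{pr:HOY}
Let $g$ be Riemannian and let $h$ solve~\eqref{eq:ccky}. Suppose that $-h^2$ has
$n$ distinct positive eigenvalues and that $\xi$ has a non-zero component in
every eigenspace of $h^2$, including the kernel if $\eps=1$. Then $g$ is locally
of the form~\eqref{eq:metric}.
\end{proposition}

For any endomorphism $B$ put $\rho(B)(X\wedge Y)=BX\wedge Y+X\wedge BY$. If $B$
is skew then $\rho(B)=\ad_B$. The Ricci identity applied to~\eqref{eq:ccky}
gives
\begin{equation}\label{eq:IC}
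 \ad_h\circ R=\rho(B)
\end{equation}
with $B=\nabla\xi$. For an operator $S$ on $\Lambda^2$ let
$\ctr(S)X=\sum_aS(X\wedge e_a)e^a$, the sum being over dual bases. Then
$\ctr\rho(B)=(D-2)B+(\tr B)1$ and $\tr\ctr S=2\tr S$. Since $\ad_h\circ R$ is
traceless, \eqref{eq:IC} holds for some $B$ exactly when $\JJ h=0$, where
\begin{equation}\label{eq:J}
 \JJ h=\ad_h\circ R-\rho(B_h),\qquad B_h=\frac1{D-2}\ctr(\ad_h\circ R),
\end{equation}
and then $B=B_h$. Up to normalization, $\JJ h=0$ is the integrability condition
\cite[Eq.~(5.77)]{FKK} studied in~\cite{MK}. The map
$\JJ\colon\Lambda^2\to\operatorname{End}\Lambda^2$ depends linearly on $R$.

\section{The integrability condition}\label{sec:IC}

In this section and the next we work at one point and complexify.

\begin{definition}
A $2$-form $h$ is \emph{generic} if it has $D$ distinct complex eigenvalues. It
is \emph{admissible} if it is generic, $\JJ h=0$, and $B_h$ is not a multiple
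of~$h$.
\end{definition}

A generic $h$ has an eigenbasis $e_i$, where $i=\pm1,\dots,\pm n$, and also
$i=0$ if $\eps=1$, with
\[
 he_i=a_ie_i,\qquad a_{-i}=-a_i,\qquad \ip{e_i}{e_j}=\delta_{i,-j}.
\]
We call $i,j$ \emph{separated} if $|i|\ne|j|$. The $2$-forms commuting with $h$
make up the span $\tor$ of the $H_i=e_i\wedge e_{-i}$. The space $\tor^\perp$ is
spanned by the $e_i\wedge e_j$ with $i,j$ separated. Under the torus generated
by $\tor$, the vector $e_i$ has weight $\varpi_i=-\varpi_{-i}$.

The next lemma is the algebraic result of~\cite{MK}. We give a short direct
proof.

\begin{lemma}\label{lem:form}
Let $h$ be generic with $\JJ h=0$, and let $B=B_h$. Then $B\in\tor$, say
$Be_i=b_ie_i$, and $R\tor\subset\tor$. For separated $i,j$,
\[
 R(e_i\wedge e_j)=r_{ij}\,e_i\wedge e_j,\qquad r_{ij}=\frac{b_i+b_j}{a_i+a_j},
\]
and if $i\ne0$ then $R(H_i)e_j=C_{ij}e_j$, where $C_{ij}=r_{i,-j}-r_{ij}$.
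\end{lemma}

\begin{proof}
The operator $\rho(B)\rho(h)=\ad_hR\ad_h$ is symmetric, so it equals
$-\rho(h)\rho(B^*)$. Apply both to $e_l\wedge e_j$ and take the coefficient of
$e_k\wedge e_j$, for distinct $j,k,l$. In terms of matrix entries,
$(a_l+a_j)B_{kl}=-(a_k+a_j)B^*_{kl}$. Two choices of $j$ give $B_{kl}=0$, so $B$
is diagonal. The diagonal entries give $(b_i+b_{-i})+(b_j+b_{-j})=0$ for
separated $i,j$. Every index belongs to a mutually separated triple, because
$D\ge5$. Hence $b_{-i}=-b_i$.

Now~\eqref{eq:IC} gives $R\tor\subset\ker\ad_h=\tor$. So $R$ preserves
$\tor^\perp$, where it equals $\ad_h^{-1}\ad_B$. The value of $C_{ij}$ is the
first Bianchi identity on $(e_i,e_{-i},e_j)$.
\end{proof}

Define $K_i$ by $R(H_i)e_i=K_ie_i$, with $K_0=0$. The Ricci tensor is
\begin{equation}\label{eq:ricci}
 \Ric e_i=\Big(K_i+\sum_{|j|\ne|i|}r_{ij}\Big)e_i .
\end{equation}

Consider the centrally symmetric set of points $P_i=(a_i,b_i)$. The line
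$P_iP_j$ has slope $s_{ij}=(b_i-b_j)/(a_i-a_j)$, and $r_{ij}=s_{i,-j}$. For
$i\ne0$ put $t_i=b_i/a_i$, so that $r_{i0}=s_{i0}=t_i$ and $C_{i0}=0$. For
separated non-zero $i,j$,
\[
 r_{ij}-t_i=\frac{a_j(t_j-t_i)}{a_i+a_j},\qquad
 C_{ij}=\frac{2a_ia_j(t_i-t_j)}{a_i^2-a_j^2}.
\]
The divided difference $\Delta(i,j,k)=(s_{ij}-s_{ik})/(a_j-a_k)$ is symmetric in
its arguments. It vanishes exactly when $P_i,P_j,P_k$ are collinear.

\emph{Until the end of Section~\ref{sec:bianchi} we assume that $h$ is
admissible.} This means that the $t_i$ are not all equal, or equivalently that
the $P_i$ are not all collinear. Any two non-zero indices are then joined by a
chain in which consecutive values of $t$ differ. A line containing $P_0$, or a
pair $P_{\pm l}$, passes through the origin and is centrally symmetric. Since
$D\ge5$, it follows that
\begin{equation}\label{eq:line}
 \text{for separated $i,j$ there is an $l$, separated from both, with }
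 s_{jl}\ne r_{ij}.
\end{equation}

For $A,A'\in\tor$ with eigenvalues $A_l,A'_l$ put
$G_{lm}=A'_l+A'_m-r_{lm}(A_l+A_m)$. For $l\ne0$ write $A_l=\tau_la_l$ and
$A'_l=(t_l\tau_l+\theta_l)a_l$, so that $\tau$ and $\theta$ are even in $l$. Then
$G_{l0}=a_l\theta_l$, and for separated non-zero $l,m$,
\begin{equation}\label{eq:G}
 (a_l+a_m)G_{lm}=a_l^2\theta_l+a_m^2\theta_m
 +a_la_m\big[\theta_l+\theta_m+(t_l-t_m)(\tau_l-\tau_m)\big].
\end{equation}

\begin{lemma}\label{lem:cartan}
If $G_{lm}=0$ for all separated $l,m$, then $A$ is a multiple of $h$. If
$n\ge3$, non-zero $l,m$ suffice.
\end{lemma}

\begin{proof}
The part of~\eqref{eq:G} even in $m$ gives $\theta=0$ if $n\ge3$. If $n=2$,
then $\theta=0$ follows from $G_{l0}=0$. The odd part now gives $\tau_l=\tau_m$
whenever $t_l\ne t_m$, so $\tau$ is constant.
\end{proof}

The following is a version of Konyaev's theorem~\cite{Kon} in which $B$ need not
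be skew.

\begin{lemma}\label{lem:unique}
If $h$ is admissible, it spans $\ker\JJ$. Conversely, a generic $2$-form that
spans $\ker\JJ$ is admissible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:form}, $R$ is invariant under the torus, so $\ker\JJ$ is a sum
of weight spaces. Suppose it contains $h'=e_i\wedge e_j$, with $i\ne0$ and $j$
separated from $i$. Then $B'=B_{h'}$ has weight $\varpi_i+\varpi_j$. Thus
$B'e_{-j}=\lambda e_i$, $B'e_{-i}\in\mathbb{C}e_j$, and $B'e_l=0$ for $l$
separated from $i,j$. Evaluating $\ad_{h'}R=\rho(B')$ on $e_{-j}\wedge e_l$ and
on $e_{-i}\wedge e_{-j}$ gives $s_{jl}=\lambda=r_{ij}$, contrary
to~\eqref{eq:line}.

If $h'\in\tor\cap\ker\JJ$, then $B'$ is diagonal and
$b'_i+b'_j=r_{ij}(a'_i+a'_j)$ for separated $i,j$. Adding the equation for
$-i,-j$ shows, as in Lemma~\ref{lem:form}, that $B'\in\tor$.
Lemma~\ref{lem:cartan} now applies.

For the converse, if $B_h=bh$ then $R=b$ on $\tor^\perp$, and $\ker\JJ$ contains
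all of $\tor$.
\end{proof}

\section{The second Bianchi identity}\label{sec:bianchi}

Let $h$ be an admissible field, and put $\phi_X=\nabla_Xh$ and
$\beta_X=\nabla_XB$. Differentiating~\eqref{eq:IC} gives
\[
 [h,(\nabla_XR)Z]=F_X(Z),\qquad F_X(Z)=[RZ,\phi_X]-[Z,\beta_X].
\]
The derivative of $[h,B]=0$ and the second Bianchi identity therefore imply
\begin{gather}
 \beta_X-R\phi_X\in\tor,\label{eq:S1}\\
 F_X(Y\wedge Z)+F_Y(Z\wedge X)+F_Z(X\wedge Y)=0.\label{eq:S2}
\end{gather}
If $g$ is Einstein then $R$ is divergence-free, and also
\begin{equation}\label{eq:S3}
 \sum_iF_{e_i}(e_{-i}\wedge Y)=0 .
\end{equation}

We treat these as linear equations for $(\phi,\beta)$ at a point. They have two
\emph{trivial} families of solutions. The first is
$(\alpha\otimes h,\alpha\otimes B)$, for which $F=0$. The second is
$\phi_X=X\wedge\xi$, $\beta_X=R(X\wedge\xi)$. For it, the left side
of~\eqref{eq:S2} is the cyclic sum of
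$X\wedge[R(Y\wedge Z)\xi+R(Z\wedge\xi)Y+R(\xi\wedge Y)Z]=0$. The left side
of~\eqref{eq:S3} is $-\Ric Y\wedge\xi-\Ric\xi\wedge Y$, which vanishes in the
Einstein case.

\begin{proposition}\label{pr:bianchi}
Let $h$ be admissible and let $(\phi,\beta)$ solve~\eqref{eq:S1}
and~\eqref{eq:S2}. If $D\le6$, assume also that $\Ric=\Lambda\cdot1$ and
that~\eqref{eq:S3} holds. Then
\begin{equation}\label{eq:phi}
 \phi_X=\alpha(X)h+X\wedge\xi+\eps\big(\omega\,hX\wedge e_0+\ip{e_0}XA\big)
\end{equation}
for some $1$-form $\alpha$, vector $\xi$, scalar $\omega$ and $A\in\tor$. If
$\omega=0$, then $A$ is a multiple of~$h$. If $D=5$, then $\omega=0$.
\end{proposition}

The proof fills this section. The system is invariant under the torus, so we may
treat one weight at a time. The coefficient of $e_i\wedge e_j$ in
$\phi_{e_{-k}}$ has weight $\varpi_i+\varpi_j+\varpi_k$.

If $\phi_X$ and $\beta_X$ have non-zero weight, then $\beta_X=R\phi_X$
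by~\eqref{eq:S1}. In that case $F_X(Z)=T(Z,\phi_X)$, where
$T(Z,W)=[RZ,W]-[Z,RW]$. For mutually separated $i,j,l$, Lemma~\ref{lem:form}
gives
\begin{equation}\label{eq:T}
\begin{aligned}
 T(e_{-i}\wedge e_l,\,e_i\wedge e_j)&=(s_{il}-r_{ij})\,e_j\wedge e_l,\\
 T(e_l\wedge e_{-l},\,e_i\wedge e_j)&=(C_{li}+C_{lj})\,e_i\wedge e_j
   &&(l\ne0),\\
 T(e_{-i}\wedge e_i,\,e_i\wedge e_j)&=(K_i+s_{ij}-2r_{ij})\,e_j\wedge e_i
   &&(i\ne0).
\end{aligned}
\end{equation}
If instead $\phi_X=A$ and $\beta_X=A'$ lie in $\tor$, then
$F_X(e_l\wedge e_m)=G_{lm}\,e_l\wedge e_m$ for separated $l,m$.

\subsection{The weights $2\varpi_i+\varpi_j$}

Here $i\ne0$, $j$ is separated from $i$, and the only component is
$\phi_{e_{-i}}=p\,e_i\wedge e_j$. For $l$ separated from $i,j$,
equation~\eqref{eq:S2} on $(e_{-i},e_{-j},e_l)$ reads $p(s_{jl}-r_{ij})=0$. So
$p=0$ by~\eqref{eq:line}.

\subsection{The weights $\varpi_i+\varpi_j+\varpi_k$}

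Here $i,j,k$ are mutually separated, and one of them may be $0$. The components
are $\phi_{e_{-k}}=p_k\,e_i\wedge e_j$ and its two cyclic permutations. Let $l$
be separated from $i,j,k$. Equation~\eqref{eq:S2} on $(e_{-k},e_{-i},e_l)$,
$(e_{-k},e_{-i},e_i)$ and $(e_{-k},e_l,e_{-l})$ gives
\begin{align}
 p_k(s_{il}-r_{ij})+p_i(s_{kl}-r_{jk})&=0,\label{eq:A1}\\
 p_k(K_i+s_{ij}-2r_{ij})+p_i(s_{ik}-r_{jk})&=0\qquad(i\ne0),\label{eq:A2}\\
 p_k(C_{li}+C_{lj})&=0\qquad(l\ne0).\label{eq:A3}
\end{align}
These hold for all permutations of $i,j,k$. We suppose that some $p$ is non-zero
and derive a contradiction.

\emph{Case 1: there is a non-zero $l$.} Subtracting~\eqref{eq:A1} for $\pm l$
gives $p_kC_{li}+p_iC_{lk}=0$. If $p_kC_{li}\ne0$, this and~\eqref{eq:A3} show
that all three $p$'s are non-zero. But then~\eqref{eq:A3} forces
$C_{li}=C_{lj}=C_{lk}=0$. Hence $p_k\ne0$ implies $C_{li}=C_{lj}=0$ for all such
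$l$, and likewise for $p_i$ and $p_j$.

Say $p_k\ne0$. Then all $P_m$ with $|m|\ne|k|$ lie on one line through the
origin. By admissibility $k\ne0$ and $P_k$ is off this line. So $C_{lk}\ne0$,
and $p_i=p_j=0$. Now~\eqref{eq:A2} with $i\leftrightarrow k$ gives
$s_{ik}=s_{i,-j}$, which puts $P_k$ on the line.

\emph{Case 2: $n=3$ and $i,j,k\ne0$.} Put $u_k=p_k/(a_i+a_j)$ and
$\Delta_j=\Delta(i,k,-j)$, and cyclically. Since
$s_{ik}-r_{jk}=(a_i+a_j)\Delta_j$ and $s_{ik}-r_{ij}=(a_j+a_k)\Delta_j$,
equation~\eqref{eq:A2} becomes
\begin{equation}\label{eq:A2u}
 u_k(K_i+s_{ij}-2r_{ij})+u_i(s_{ik}-r_{ij})=0 .
\end{equation}
At most one of $\Delta_i,\Delta_j,\Delta_k$ vanishes. Indeed, if
$\Delta_i=\Delta_j=0$, the line $P_iP_{-j}$ contains $P_{\pm k}$ and hence all
the points. By~\eqref{eq:A2u}, $u_k=0\ne u_i$ implies $\Delta_j=0$. It follows
that all three $u$'s are non-zero.

If $D=7$, equation~\eqref{eq:A1} with $l=0$ gives
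\[
 u_k(t_i-t_j)=u_i(t_j-t_k)=u_j(t_k-t_i).
\]
So $t_i,t_j,t_k$ are distinct. Insert these ratios of the $u$'s
into~\eqref{eq:A2u} and into its version with $j\leftrightarrow k$, and
eliminate $K_i$. The result is
\[
 C_{ij}(t_i+t_j-2t_k)+C_{ik}(t_i+t_k-2t_j)=0 .
\]
The three quantities $C_{ij}(t_i+t_j-2t_k)$ thus have vanishing pairwise sums,
and so vanish. Since the $C$'s are non-zero, the $t$'s are equal, a
contradiction.

If $D=6$, then $K_i=\Lambda-r_{ij}-s_{ij}-r_{ik}-s_{ik}$ by~\eqref{eq:ricci}.
Adding~\eqref{eq:A2u} to its version with $i\leftrightarrow k$ gives
$v_i+v_k=0$, where
\[
 v_k=u_k(\Lambda-r_{ij}-r_{jk}-r_{ki}-2r_{ij}).
\]
So all three $v$'s vanish and $r_{ij}=r_{jk}=r_{ki}$. Then all three $\Delta$'s
vanish, a contradiction.

\emph{Case 3: $D=5$ and $k=0$.} By~\eqref{eq:ricci} the Einstein condition gives
\begin{equation}\label{eq:K5}
 K_i-t_i=2t_j-r_{ij}-s_{ij}=\frac{2a_i^2(t_j-t_i)}{a_i^2-a_j^2}.
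\end{equation}
Two instances of~\eqref{eq:A2} are $p_j(K_i-t_i)+p_i(s_{ij}-t_j)=0$ and its
version with $i\leftrightarrow j$. Their determinant is
\[
 (K_i-t_i)(K_j-t_j)-(s_{ij}-t_i)(s_{ij}-t_j)
 =-\frac{a_ia_j(t_i-t_j)^2}{(a_i+a_j)^2}\ne0 .
\]
So $p_i=p_j=0$. The remaining two instances then give $p_0(K_i-K_j)=0$. As
$K_i-K_j=t_j-t_i\ne0$, also $p_0=0$.

\subsection{The weights $\varpi_i$}

For the moment we allow $i=0$. The components are
$\phi_{e_l}=p_l\,e_l\wedge e_i$ for $l$ separated from $i$, together with
$\phi_{e_{-i}}=A$ and $\beta_{e_{-i}}=A'$ in $\tor$. Let $l,m,i$ be mutually
separated, with $l\ne0$. Equation~\eqref{eq:S2} on $(e_l,e_{-l},e_m)$ reads
\[
 p_m(C_{lm}+C_{li})-p_l(s_{lm}-r_{li})+p_{-l}(s_{-l,m}-r_{-l,i})=0 .
\]
Here $C_{lm}+C_{li}$ is the difference of the other two brackets, and
$s_{lm}-r_{li}=(a_m+a_i)\Delta(l,m,-i)$. Therefore the antisymmetric quantity
\begin{equation}\label{eq:w}
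 w_{lm}=(p_m-p_l)\,\Delta(l,m,-i)\quad
 \text{does not depend on the signs of $l$ and $m$.}
\end{equation}
When~\eqref{eq:S3} is available, its value on $Y=e_l$ is
\begin{equation}\label{eq:div}
 \sum_{|m|\ne|i|,|l|}p_m(s_{lm}-r_{im})+p_l(K_l+s_{il}-2r_{il})+G_{il}=0 .
\end{equation}

Now let $i\ne0$. We claim that $p_l$ does not depend on $l$. Write
$r_{il}=t_i+z_l(a_l-a_i)$, where $z_l=C_{il}/(2a_i)$ is odd in $l$. By
admissibility some $z_l$ is non-zero. Split $p_l=\pi_l+\sigma_l$ into even and
odd parts. For a pair $l,m$ put $q=\pi_m-\pi_l$ and $N=a_lz_l-a_mz_m$.
Then~\eqref{eq:w} says
\[
 w_{lm}(a_l-a_m)=(q+\sigma_m-\sigma_l)(N-a_iz_l+a_iz_m).
\]
Separating parities in $l$ and $m$, we obtain
\begin{gather}
 qN+a_i(\sigma_lz_l+\sigma_mz_m)=0,\label{eq:ee}\\
 \sigma_lz_m+\sigma_mz_l=0,\label{eq:oo}\\
 a_iqz_l+\sigma_lN=-w_{lm}a_l,\qquad a_iqz_m+\sigma_mN=-w_{lm}a_m.\label{eq:oe}
\end{gather}

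\emph{Step 1: if $w_{lm}=0$ and $z_l\ne0$, then $q=\sigma_l=\sigma_m=0$.}
Suppose $z_m=0$. Then $\sigma_m=0$ and $a_lq+a_i\sigma_l=0=a_iq+a_l\sigma_l$,
which suffices. Suppose $z_m\ne0$. Then $\sigma_l=\kappa z_l$ and
$\sigma_m=-\kappa z_m$ for some $\kappa$. Equations~\eqref{eq:oe} give
$q=\kappa N=0$, and~\eqref{eq:ee} gives $\kappa(z_l^2-z_m^2)=0$. If $\kappa\ne0$
these imply $a_l^2=a_m^2$, which is false.

The claim therefore follows once all $w_{lm}$ are known to vanish.

\emph{Step 2: $w=0$ if $D\ge7$.} It is enough to show $\sigma=0$. Indeed,
\eqref{eq:ee} and~\eqref{eq:oe} then give
$w_{lm}(a_l^2-a_m^2)=-a_iqN=0$.

By~\eqref{eq:oo}, $\sigma_m=0$ whenever $z_m=0$. If this happens for some
$m\ne0$, then $w_{lm}=0$ by~\eqref{eq:oe}, and Step~1 gives $\sigma_l=0$ whenever
$z_l\ne0$.

Otherwise $\sigma_l/z_l=-\sigma_m/z_m$ for all separated non-zero $l,m$. For
$n\ge4$ this forces $\sigma=0$. For $D=7$ write $\sigma_l=\kappa z_l$ and
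$\sigma_m=-\kappa z_m$. Equation~\eqref{eq:ee} for the pair $(l,0)$ gives
$\pi_l=\pi_0+a_i\sigma_l/a_l$, and similarly for $m$. For the pair $(l,m)$ it
then becomes $\kappa z_lz_m(a_l/a_m-a_m/a_l)=0$. So $\kappa=0$.

\emph{Step 3: $w=0$ if $D\le6$.} Let $l\ne0$. Equation~\eqref{eq:S2} on
$(e_{-i},e_i,e_l)$ gives $G_{il}=-p_l(K_i+s_{il}-2r_{il})$. The Einstein
condition gives $K_l-K_i=-\sum_m(s_{lm}-r_{im})$, summed as in~\eqref{eq:div}.
So~\eqref{eq:div} becomes $(a_l+a_i)\sum_mw_{lm}=0$. This sum has one term if
$D=5$ and two equal terms if $D=6$.

The claim is proved. After subtracting the trivial solution with $\xi=p_le_i$,
we may assume that all $p_l$ vanish. Then~\eqref{eq:S2} on $(e_{-i},e_l,e_m)$
gives $G_{lm}=0$ for all separated $l,m\ne-i$. Since $G_{-l,-m}=-G_{lm}$, this
holds for all separated pairs. By Lemma~\ref{lem:cartan}, $A$ is a multiple
of~$h$.

\subsection{The weight zero}

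This weight occurs only for odd $D$, as the case $i=0$ above. Now
$\Delta(l,m,0)=(t_l-t_m)/(a_l-a_m)$. If $t_l\ne t_m$, then~\eqref{eq:w} says that
the four points $(a_{\pm l},p_{\pm l})$, $(a_{\pm m},p_{\pm m})$ are collinear.
By admissibility, $p_l=p+\omega a_l$ for all $l$, with fixed $p$ and $\omega$. We
remove $p$ by a trivial solution. This proves~\eqref{eq:phi}.

For separated non-zero $l,m$, equation~\eqref{eq:S2} on $(e_0,e_l,e_m)$ reads
\begin{equation}\label{eq:zero}
 G_{lm}=\omega(a_l-a_m)(t_l-t_m).
\end{equation}
If $n\ge3$ and $\omega=0$, then $A$ is a multiple of $h$ by
Lemma~\ref{lem:cartan}. If $D=5$, then~\eqref{eq:div} and~\eqref{eq:K5} give
$\theta_1=-\theta_2=2\omega(t_1-t_2)$. On the other hand, \eqref{eq:G}
and~\eqref{eq:zero} give
$a_1^2\theta_1+a_2^2\theta_2=\omega(a_1^2-a_2^2)(t_1-t_2)$. Hence $\omega=0$ and
$\theta=0$, and Lemma~\ref{lem:cartan} applies again. This completes the proof
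of Proposition~\ref{pr:bianchi}.

\section{Reconstruction of the principal tensor}\label{sec:rigidity}

For a $\Lambda^2$-valued $1$-form $\chi$ write
$\dd^\nabla\chi(X,Y)=(\nabla_X\chi)_Y-(\nabla_Y\chi)_X$. If $\JJ h=0$, then
$\dd^\nabla\nabla h=-\rho(B_h)$. For $\chi_X=X\wedge\xi$ we have
$\dd^\nabla\chi=-\rho(\nabla\xi)$.

\begin{lemma}\label{lem:scale}
Let $h$ be nowhere zero, with $\JJ h=0$ and $\nabla_Xh=\alpha(X)h+X\wedge\xi$.
Then locally $fh$ is CCKY for a nowhere zero function $f$, unique up to a
constant factor.
\end{lemma}

\begin{proof}
Both $\dd^\nabla\nabla h(X,Y)$ and its difference from $\dd\alpha(X,Y)h$ have the
form $X\wedge V+Y\wedge W$. Hence the $4$-form $\dd\alpha(X,Y)\,h\wedge X\wedge Y$
vanishes. As $h\wedge X\wedge Y\ne0$ for a dense set of pairs, $\dd\alpha=0$.
Take $f$ with $\alpha=-\dd\log|f|$. This choice is forced, because
$\alpha'(X)h+X\wedge\xi'=0$ implies $\alpha'(X)\,h\wedge X=0$, and so
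$\alpha'=0$.
\end{proof}

\begin{theorem}[Rigidity]\label{th:rigidity}
Let $(M,g)$ have any signature. Assume that $D\ge7$, or that $D\ge5$ and $g$ is
Einstein. Suppose that at every point $\ker\JJ$ is a line spanned by a generic
$2$-form. Then $\ker\JJ$ is locally spanned by a CCKY $2$-form, unique up to a
constant factor.
\end{theorem}

\begin{proof}
Let $h$ be a smooth local generator of $\ker\JJ$. It is admissible by
Lemma~\ref{lem:unique}, so $\phi=\nabla h$ has the form~\eqref{eq:phi}. It
suffices to show that $\omega=0$ when $D\ge7$ is odd. For then
$\nabla_Xh=\alpha(X)h+X\wedge\xi$ in all cases. These $\alpha$ and $\xi$ are
unique, hence real and smooth, and Lemma~\ref{lem:scale} applies.

So let $D\ge7$ be odd. Changing $A$ by a multiple of $h$, we arrange that
$\alpha(e_0)=0$. The decomposition~\eqref{eq:phi} is then unique and smooth.
Suppose that $\omega\ne0$ on an open set, and write $\xi=\sum_i\xi^ie_i$. From
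now on $l,m$ are separated and non-zero. Differentiating $he_0=0$ gives
\begin{equation}\label{eq:e0}
 \nabla_{e_l}e_0=-\Big(\omega+\frac{\xi^0}{a_l}\Big)e_l,\qquad
 \nabla_{e_0}e_0=\sum_{m\ne0}\frac{\xi^m}{a_m}e_m .
\end{equation}
Put $\chi_X=\phi_X-X\wedge\xi$. Then $\dd^\nabla\chi=\rho(E)$ for some
endomorphism $E$. Modulo $\tor$ and terms of the form $V\wedge e_0$,
\[
 (\nabla_X\chi)_Y\equiv\alpha(Y)\,X\wedge\xi+\omega\,hY\wedge\nabla_Xe_0
 +\ip{e_0}Y\nabla_XA .
\]

The coefficient of $e_l\wedge e_m$ in $\dd^\nabla\chi(e_l,e_m)$ gives
\[
 \alpha(e_l)\xi^l+\alpha(e_m)\xi^m+\omega^2(a_l+a_m)
 +\omega\xi^0\Big(\frac{a_l}{a_m}+\frac{a_m}{a_l}\Big)=E_{ll}+E_{mm}.
\]
The alternating sum over the signs of $l,m$ leaves $\xi^0(a_l^2+a_m^2)=0$. Since
$n\ge3$, we get $\xi^0=0$.

Next, differentiating $[A,h]=0$ shows that the coefficient of $e_l\wedge e_m$ in
$\nabla_{e_l}A$ is $\xi^m(A_l+A_m)/(a_l+a_m)$. The coefficient of $e_l\wedge e_m$
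in $\dd^\nabla\chi(e_0,e_l)$ therefore gives
\[
 \xi^m\Big(\frac{\omega a_l}{a_m}-\frac{A_l+A_m}{a_l+a_m}\Big)=-E_{m0}.
\]
If $\xi^m\ne0$, then $A_l+A_m=(a_l+a_m)(\gamma+\omega a_l/a_m)$ with $\gamma$
independent of $l$. Averaging over $\pm l$ gives
$A_m=\gamma a_m+\omega a_l^2/a_m$. This is impossible, since $a_l^2$ takes at
least two values.

Thus $\xi=0$ on the open set, and~\eqref{eq:e0} becomes
$\nabla_Xe_0=-\omega(X-\ip{e_0}Xe_0)$. The Ricci identity now gives
\[
 t_le_l=R(e_l\wedge e_0)e_0=\big(e_0(\omega)-\omega^2\big)e_l .
\]
So all $t_l$ are equal, contrary to admissibility.
\end{proof}

\section{The IDEAL characterization}\label{sec:ideal}

In this section $g$ is Riemannian, as in~\cite{MK}, and $2$-forms carry the inner
product $\frac12h_{ab}h'^{ab}$. The operator $L=\JJ^*\JJ$ on $\Lambda^2$ is
quadratic in $R$ and has the same kernel as $\JJ$. Let $\adj L$ be its adjugate.
The kernel is a line exactly when
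\begin{equation}\label{eq:I1}
 \det L=0,\qquad\tr\adj L\ne0 .
\end{equation}
In that case
\begin{equation}\label{eq:Pi}
 \Pi=\frac{\adj L}{\tr\adj L}=\hat h\otimes\hat h,
\end{equation}
where $\hat h$ is a unit generator of the kernel. The tensor
$Q_{ab}=\Pi_{acb}{}^c$ equals $-\hat h^2$, and its eigenvalues lie in $[0,1]$.
Define
\[
 \zeta=\big((D-1)1-Q\big)^{-1}\delta,\qquad\delta_c=\nabla^a\hat h_{ac}.
\]
The remaining conditions are
\begin{gather}
 \det\big(\tr Q^{p+q-1}\big)_{p,q=1}^n\ne0,\label{eq:I2}\\
 \det\big(\ip\zeta{Q^{p+q}\zeta}\big)_{p,q=0}^{n+\eps-1}\ne0,\label{eq:I3}\\
 \hat h\otimes\big(\nabla_X\hat h+\ip{\hat h\zeta}X\hat h-X\wedge\zeta\big)=0
 \quad\text{for all }X.\label{eq:I4}
\end{gather}
All of them are even in $\hat h$, and
$\hat h_{de}\nabla_a\hat h_{bc}=\frac12\Pi_{de}{}^{fg}\nabla_a\Pi_{fgbc}$. So they
are explicit conditions on $\Pi$ and $\nabla\Pi$, and hence on $R$ and
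$\nabla R$.

\begin{theorem}[IDEAL characterization]\label{th:ideal}
Let $(M,g)$ be Riemannian, with $D\ge5$.

(a) Suppose that \eqref{eq:I1}, \eqref{eq:I2} and~\eqref{eq:I3} hold on $M$. If
$D\le6$ and $g$ is not Einstein, suppose also~\eqref{eq:I4}. Then $g$ is locally
a Kerr-NUT-(A)dS metric~\eqref{eq:metric}, with principal tensor proportional to
$\hat h$.

(b) Every metric~\eqref{eq:metric} satisfies $\det L=0$. It satisfies
\eqref{eq:I1} and \eqref{eq:I2}--\eqref{eq:I4} at every point where $\nabla\xi$
is not a multiple of $h$. On the interior of the set of all other points, it has
constant curvature.

In particular, suppose that $g$ has constant curvature on no open set. Then $g$
is locally Kerr-NUT-(A)dS on a dense open set if and only if the conditions
in~(a) hold on a dense open set. Adding the Einstein equation characterizes the
on-shell family.
\end{theorem}

\begin{proof}
The determinant in~\eqref{eq:I2} equals
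$2^n\prod_\mu y_\mu\prod_{\mu<\nu}(y_\mu-y_\nu)^2$, where the $y_\mu$ are the
double eigenvalues of $Q$. So~\eqref{eq:I2} says that $\hat h$ is generic. Given
this, the Gram determinant~\eqref{eq:I3} is non-zero exactly when $\zeta$ has a
non-zero component in every eigenspace of $Q$.

Suppose that $\nabla_X\hat h=\alpha(X)\hat h+X\wedge\xi'$. Contracting with
$\hat h$ gives $\alpha(X)=-\ip{\hat h\xi'}X$. Taking the divergence then gives
$\delta=((D-1)1-Q)\xi'$, so $\xi'=\zeta$. Hence~\eqref{eq:I4} says exactly that
$\nabla\hat h$ has this form.

(a) By Theorem~\ref{th:rigidity}, or by~\eqref{eq:I4} and
Lemma~\ref{lem:scale}, some $h=f\hat h$ is CCKY. Its vector is $\xi=f\zeta$. Now
Proposition~\ref{pr:HOY} applies.

(b) The principal tensor is generic and satisfies $\JJ h=0$ with
$B_h=\nabla\xi$. So $\det L=0$. Where $h$ is admissible,
Lemma~\ref{lem:unique} gives~\eqref{eq:I1} with $\hat h=h/|h|$. Then
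$\zeta=\xi/|h|$, and \eqref{eq:I2}--\eqref{eq:I4} follow.

Suppose that $\nabla\xi=bh$ on an open set, for a function $b$. By
Lemma~\ref{lem:form}, $R-b$ vanishes on $\tor^\perp$ and maps $H_i$ to
$(K_i-b)H_i$. The field $\xi$ is Killing, so
$\nabla_X\nabla\xi=R(X\wedge\xi)$. This reads $(R-b)(X\wedge\xi)=\dd b(X)h$. For
$X=e_i$ with $i\ne0$ we get $\xi^{-i}(K_i-b)H_i=\dd b(e_i)h$. Here
$\xi^{-i}\ne0$, and $h$ is not a multiple of $H_i$. So $K_i=b$ for all $i\ne0$,
and the curvature is constant.
\end{proof}

Formula~\eqref{eq:Pi} recovers $h\otimes h$ up to scale. The next observation
shows that one cannot do the same for $h$. It applies in particular to the
$2$-form quadratic in $\nabla R$ proposed in the discussion section
of~\cite{MK}.

\begin{proposition}\label{pr:nogo}
Let $\Omega$ be a $2$-form on the space~\eqref{eq:metric} that is invariant under
all local isometries, for instance one built covariantly from $g$, $R$ and any
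number of derivatives of $R$. Then $\Omega$ is orthogonal to each
$e^\mu\wedge\hat e^\mu$. In particular, it is nowhere a non-zero multiple
of~$h$.
\end{proposition}

\begin{proof}
The isometry $\psi_k\mapsto2\psi_k^0-\psi_k$ fixes any point with $\psi=\psi^0$.
There it preserves $e^\mu$ and reverses $\hat e^\mu$.
\end{proof}

\section{Sharpness of the dimension bounds}\label{sec:examples}

In dimension four, Theorem~\ref{th:rigidity} has no analogue even for Einstein
metrics. Any type~D vacuum has curvature of the form given in
Lemma~\ref{lem:form}, and $\ker\JJ$ contains all of $\tor$. Yet those of
Kinnersley's case~III have no Killing-Yano $2$-form~\cite[Prop.~5.1]{HY}, and
hence, by Hodge duality, no CCKY $2$-form. The other bound is also sharp.

\begin{theorem}\label{th:examples}
For $D=5$ and $D=6$ there is a Riemannian metric with the following properties.
At every point $\ker\JJ$ is a line spanned by a generic $2$-form. The curvature
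tensor at every point is isometric to that of some metric~\eqref{eq:metric} at
some point. No open set carries a non-zero CCKY $2$-form.
\end{theorem}

\begin{proof}
Choose constants $c_l$ for $l$ separated from $1$. Near $x=0$, consider the
Taub-NUT type metric
\[
 g=\frac{\dd x^2}{X(x)}+X(x)\,\eta^2
 +\sum_{\mu=2}^n(1+c_\mu x)(1+c_{-\mu}x)(\dd u_\mu^2+\dd v_\mu^2)
 +\eps(1+c_0x)^2\dd z^2,
\]
where $\eta=\dd\psi+\sum_\mu(c_\mu-c_{-\mu})u_\mu\dd v_\mu$. Let
$e^1,\hat e^1,e^\mu,\hat e^\mu,e^0$ be the evident orthonormal coframe. Put
\[
 \lambda_l=\frac{c_l}{1+c_lx},\quad k=(\sqrt X)',\quad
 m_\mu=\tfrac12\sqrt X(\lambda_\mu+\lambda_{-\mu}),\quad
 n_\mu=\tfrac12\sqrt X(\lambda_\mu-\lambda_{-\mu}).
\]
Up to antisymmetry, the non-zero connection forms are
\begin{gather*}
 \Gamma^{\hat1}{}_1=k\hat e^1,\quad
 \Gamma^\mu{}_1=m_\mu e^\mu,\quad
 \Gamma^{\hat\mu}{}_1=m_\mu\hat e^\mu,\quad
 \Gamma^0{}_1=m_0e^0,\\
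 \Gamma^{\hat1}{}_\mu=n_\mu\hat e^\mu,\quad
 \Gamma^{\hat1}{}_{\hat\mu}=-n_\mu e^\mu,\quad
 \Gamma^\mu{}_{\hat\mu}=-n_\mu\hat e^1 .
\end{gather*}
Let $e_{\pm1}$ and $e_{\pm\mu}$ be the vectors metrically dual to
$(e^1\pm\ii\hat e^1)/\sqrt2$ and $(e^\mu\mp\ii\hat e^\mu)/\sqrt2$. Since
$\lambda_l'=-\lambda_l^2$, the second structure equation shows that $R$ preserves
$\tor$ and is diagonal on the $e_i\wedge e_j$ with $i,j$ separated. With
$\kappa=X'/X$, the eigenvalues are $r_{ij}=r_{-i,-j}$, where
\begin{equation}\label{eq:rex}
 r_{1l}=-\tfrac12X\lambda_l(\kappa-\lambda_l+\lambda_{-l}),\qquad
 r_{lm}=-\tfrac12X(\lambda_l\lambda_{-m}+\lambda_{-l}\lambda_m)
\end{equation}
for $l,m$ separated from $1$ and from each other. So an element of $\tor$ lies in
$\ker\JJ$ as soon as $b_i+b_j=r_{ij}(a_i+a_j)$ can be solved for the $b_i$. We
give real solutions. Multiplying $a$ and $b$ by $\ii$ turns them into real
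$2$-forms.

For $D=5$ take $c_2=c_0=1$, $c_{-2}=0$ and $X=(1+x)^\gamma$, with
$\gamma=1+\sqrt2$. Up to a common factor,
\[
 (r_{12},\,r_{1,-2},\,r_{10},\,r_{20})=(\gamma-1,\,0,\,\gamma,\,1).
\]
As $\gamma^2-1=2\gamma$, a solution is $a=(1,\gamma)$, $b=(\gamma,\gamma)$. It is
admissible.

For $D=6$ take $(c_2,c_{-2},c_3,c_{-3})=(-4,0,9,7)$ and drop the factor $-X/2$.
For $\mu,\nu\in\{1,2,3\}$ with $\mu\ne\nu$, the equations are
\[
 2b_\mu=(r_{\mu\nu}+r_{\mu,-\nu})a_\mu+(r_{\mu\nu}-r_{\mu,-\nu})a_\nu .
\]
Eliminating $b$ leaves three equations for $a$, whose matrix depends smoothly on
$(x,\kappa)$. At $x=0$ it is
\[
 \begin{pmatrix}
 -20\kappa-12&-4\kappa-16&32-2\kappa\\
 4\kappa+16&4\kappa-48&8\\
 2\kappa-32&-8&16\kappa+60
 \end{pmatrix},
\]
with determinant $-1008\,\kappa(\kappa^2-12\kappa-84)$. At the simple root
$\kappa=0$ the kernel is spanned by $a=(44,19,26)$, with $b=-(504,504,756)$. This
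solution is admissible. By the implicit function theorem it continues to an
admissible solution along a smooth curve $\kappa(x)$. We set
$X=\exp\int\kappa\,\dd x$.

In both cases Lemma~\ref{lem:unique} shows that $\ker\JJ$ is a line. A CCKY form
$h$ must lie in this line, so where it is non-zero it is generic, with
eigenvectors $e_i$. The connection gives
$\nabla_{e_l}e_{-1}=\sqrt{X/2}\,\lambda_le_l$. Differentiating
$he_{-1}=-a_1e_{-1}$ along $e_l$ and using~\eqref{eq:ccky}, we get
\[
 \sqrt{X/2}\,(a_1+a_l)\lambda_l=-\ip\xi{e_{-1}}\qquad(l=\pm2).
\]
This is impossible, because $\lambda_{-2}=0\ne\lambda_2$.

Finally, by Lemma~\ref{lem:form} the curvature at a point is determined by the
ratios of the $a_\mu$ together with the $t_\mu$ and $K_\mu$. For the
metric~\eqref{eq:metric}, the formulas of~\cite{HHOY} give
$a_\mu=\pm\ii x_\mu$ and
\[
 t_\mu=-\frac{\partial_\mu\mathsf M}{2x_\mu},\qquad
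 K_\mu=-\frac12\partial_\mu^2\mathsf M,\qquad
 \mathsf M=\sum_\mu\frac{X_\mu}{U_\mu}+\frac{\eps c}{A^{(n)}}.
\]
At a given point, $t_\mu$ and $K_\mu$ can be assigned any real values by choosing
$X_\mu'$ and $X_\mu''$.
\end{proof}

\begin{remark}\label{rem:generic}
In the five-dimensional example, replace $\dd z^2$ by the flat metric of
$\mathbb R^{D-4}$. The same $2$-form, now of rank $4$, still satisfies $\JJ h=0$
with $B_h$ not a multiple of $h$. By the same argument, no rescaling of it is
CCKY. So in no dimension $D\ge6$ do these two properties suffice without
genericity.
\end{remark}

\section{Discussion}\label{sec:discuss}

The background connection assumed in~\cite{MK} is not needed. For $D\ge7$, and
for Einstein metrics with $D\ge5$, the algebraic form of the curvature already
produces the CCKY tensor. Derivatives of the curvature enter the
characterization only through the inequality~\eqref{eq:I3}, which excludes the
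degenerate branches of the classification in~\cite{HOY}.

\paragraph{Other signatures.}
Theorem~\ref{th:rigidity} applies directly to Lorentzian metrics. The
condition~\eqref{eq:I1} should then be replaced by
$\operatorname{rank}\JJ=\binom D2-1$, a condition on minors, since $\JJ^*\JJ$ may
have a larger kernel than $\JJ$. We have stated Theorem~\ref{th:ideal} only in
Euclidean signature, because in other signatures the eigenvalues of $h$ can have
null gradients and further normal forms occur~\cite{FKKnull}.

\paragraph{Open questions.}
Theorem~\ref{th:examples} shows that for $D=5,6$ no condition on the
undifferentiated curvature can both admit the whole off-shell family and force a
CCKY tensor to exist. We have not decided whether, in these dimensions,
\eqref{eq:I4} follows from the other conditions once the
inequality~\eqref{eq:I3} is imposed. Nor have we treated Einstein metrics for
which $h$ has repeated eigenvalues, such as black holes with several equal or
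vanishing rotation parameters. By Remark~\ref{rem:generic}, a rigidity theorem
for them would have to use the Einstein equations in every dimension.

\end{document}
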